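\documentclass{elsarticle}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newdefinition{remark}{Remark}[section]
\newdefinition{corollary}{Corollary}[section]
\newdefinition{definition}{Definition}[section]
\newproof{proof}{Proof}

\begin{document}
\begin{frontmatter}
\title{Boundary codes of fullerene patches with arbitrarily many pentagons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The PentHex puzzle asks whether a given cyclic sequence of twos and threes lists the boundary degrees of a patch of pentagons and hexagons. Bonsma and Breuer solved it in polynomial time for at most five pentagons. We solve it in polynomial time for any number of pentagons, and we find a patch with the fewest faces whenever a patch exists.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Our graph terminology follows \cite{D}. The \emph{size} $|f|$ of a face $f$ is the length of its boundary walk. A \emph{patch} is a simple $2$-connected plane graph in which every vertex of the outer cycle has degree $2$ or $3$, every other vertex has degree $3$, and every inner face has size at most $6$. It is a \emph{fullerene patch} if its inner faces are pentagons and hexagons. When we count the faces of a patch, we count inner faces only.

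The \emph{code} of a patch $P$ is the cyclic sequence of degrees along the outer cycle, read counterclockwise. More generally, a code is any cyclic sequence $S$ of twos and threes of length $n\geqslant 3$. We write $\kappa(S)$ for the number of threes minus the number of twos. By Euler's formula, a fullerene patch with code $S$ has $6+\kappa(S)$ pentagons. The \emph{first layer} of $P$ consists of the inner faces having an edge on the outer cycle. The \emph{height} $h(P)$ is the largest distance from the outer face in the dual graph.

The problem of deciding whether a code belongs to a fullerene patch arises in the enumeration of fullerenes and is known as the PentHex puzzle (see Brinkmann and Dress \cite{BD}, and Deza, Fowler and Grishukhin \cite{DFG}). Even a patch of hexagons is not determined by its code (Guo, Hansen and Zheng \cite{GHZ}). Bonsma and Breuer gave polynomial-time algorithms for patches without pentagons \cite{BB1} and with at most five pentagons \cite{BB2}. They left the general case open, conjecturing that their algorithm remains correct there. Two new difficulties appear in that case. From six pentagons on, a code can belong to infinitely many patches, so an exhaustive search has no obvious end. Moreover, the number of pentagons can be linear in $n$, so one cannot try all their positions in polynomial time.

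We settle the general case by a different algorithm (see Theorem~\ref{t32}): \emph{given a code of length $n$, one can decide in time polynomial in $n$ whether it is the code of a fullerene patch, and if so, construct such a patch with the fewest faces.} We also show that, if there is a fullerene patch with this code, then there is one with at most $7n^2$ faces and height at most $n+9$ (Theorem~\ref{t21}). Triangles and quadrangles can be handled too, when the number of faces of each size is prescribed (Theorem~\ref{t31}). The polynomials have high degree, and we do not try to lower it.

The bound on the number of faces rests on an idea of Florek \cite{F}. To construct hamiltonian cycles, he takes a graph apart from the outside, removing (in the primal graph) either one face or a whole layer, and then generates it back by the inverse operations. His degree condition keeps the boundary convex, so that the process never stops. Convex patches are peeled in a similar way in \cite{BBG}. An arbitrary boundary is not convex, and the process can get stuck. We show that in this event the remaining interior can be discarded and generated anew from a small standard patch.

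Cutting a patch from its pentagons to its boundary is an idea of Bonsma and Breuer \cite{BB2}. We cut along Euclidean shortest paths, as in the star unfolding of a convex polyhedron \cite{AO}, and use the lattice description of such surfaces from Thurston \cite{T}. The resulting polygon is found by dynamic programming over its triangulations, following Shor and Van Wyk \cite{SW}. In their problem the boundary is given. In ours the cuts are chosen during the computation, and only two of them have to be remembered in any subproblem.

\section{Generating fullerene patches}

We first show that our constructions cannot produce degenerate graphs. Next we define two operations (Definition~\ref{d21}) and use them to realize a large family of codes (Lemma~\ref{l22}). Every other patch can be peeled (Lemmas~\ref{l23} and~\ref{l24}).

\begin{lemma}\label{l21}
Let $P$ be a connected plane multigraph whose outer face is bounded by a cycle of length at least $3$. Suppose that its degrees are as in a patch and its inner faces have sizes between $3$ and $6$. Then $P$ is a patch.
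\end{lemma}

\begin{proof}
Suppose that $P$ has a bridge $e=xy$. Let $Y$ be the component of $P-e$ which avoids the outer cycle, with $y\in Y$. Choose $e$ so that $Y$ is minimal. Then $Y$ has no bridge. The face incident with $e$ has boundary walk $e,W_y,e,W_x$, where $W_x$ and $W_y$ are nonempty closed walks of total length at most $4$. The walk $W_x$ is not a loop, since that loop would be the whole component containing the outer cycle. So $W_y$ has length at most $2$. If it is a loop, it bounds a face of size $1$. Otherwise it consists of two parallel edges $yy'$, and the third edge at $y'$ is a bridge of $Y$. Both cases are impossible.

Thus $P$ has no bridge, and hence no loop. A cycle of length $2$ would bound no face, so one of the two remaining edges at its vertices would lie on each side of it. The inner one would be a bridge. Therefore $P$ is simple. Being bridgeless and subcubic, it is $2$-connected. \qed
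\end{proof}

We denote the code $3\,2^{k_1}\,3\,2^{k_2}\ldots 3\,2^{k_L}$ by $\langle k_1,\ldots,k_L\rangle$. Exponents mean repetition, and the indices of the $k_i$ are taken modulo $L$.

\begin{definition}\label{d21}
Let $P$ be a fullerene patch.

(a) Suppose that $P$ has code $2\,3^{j_1}\ldots 2\,3^{j_L}$, $L\geqslant2$, and that $\langle k_1,\ldots,k_L\rangle$ is a code with $j_i+k_i\in\{1,2\}$ for all $i$. \emph{Operation $A$} surrounds $P$ by a cycle and joins the $L$ vertices of degree $2$ to it, so that the new code is $\langle k_1,\ldots,k_L\rangle$. It adds a layer of $L$ faces, of sizes $j_i+k_i+4$.

(b) Suppose that four consecutive vertices of the outer cycle have degrees $2,3,3,2$. \emph{Operation $B$} joins the first to the last by a path of length $3$ in the outer face. It adds a hexagon and replaces the factor $2332$ of the code by $3223$.
\end{definition}

Operation $A$ increases the height by at most one. So does a set of operations $B$ performed simultaneously on disjoint factors.

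\begin{definition}\label{d22}
For $S=\langle k_1,\ldots,k_L\rangle$, choose integers $\theta_i$, $i\in\mathbb Z$, with $\theta_i-\theta_{i-1}=1-k_i$. Then $\theta_{i+L}=\theta_i+\kappa(S)$. We call $S$ \emph{reduced} if $\theta_b\geqslant\theta_a-1$ whenever $a<b$. A code without threes is not reduced.

If $L\geqslant 2$ and $k_i=2$, the \emph{exchange at $i$} replaces the corresponding factor $3223$ by $2332$. It sets $k_i$ to $0$ and adds one to each of $k_{i-1}$ and $k_{i+1}$. Equivalently, it interchanges $\theta_{j-1}$ and $\theta_j$ for all $j\equiv i\pmod L$.
\end{definition}

A reduced code has $\kappa(S)\geqslant 0$ and $k_i\leqslant2$ for all $i$, and no two consecutive $k_i$ equal $2$. An exchange only puts adjacent terms of $\theta$ into increasing order, so it preserves reducedness.

\begin{lemma}\label{l22}
Every reduced code $S$ of length $n$ with $\kappa(S)\geqslant1$ is the code of a fullerene patch with at most $7n^2$ faces and height at most $n+9$.
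\end{lemma}

\begin{proof}
Let $S=\langle k_1,\ldots,k_L\rangle$ and $\kappa=\kappa(S)$. Since $L>n/2$, we have $L\geqslant 2$. In one \emph{round} we perform simultaneously the exchanges at all $i$ with $k_i=2$. There are at most $L/2$ of them, and their factors are disjoint. We claim:
\begin{enumerate}
\item[(1)] after $L$ rounds the code has no factor $22$.
\end{enumerate}
Fix an integer $c$, and mark $i$ with $1$ if $\theta_i\geqslant c$ and with $0$ otherwise. For $b\geqslant a+L$ we have $\theta_b=\theta_{b-L}+\kappa\geqslant\theta_a$. So the stretch from the first $1$ to the last $0$ has at most $L$ positions. A round replaces every factor $10$ of the marks by $01$. By induction on $r$, the $r$-th $1$ from the right in this stretch moves in every round from the $r$-th on, until it has passed all zeros. Hence the marks are sorted after $L$ rounds. This holds for all $c$, so $\theta$ becomes non-decreasing, which is (1).

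By operations $B$, a patch with the sorted code gives one with code $S$. This costs at most $L^2/2$ faces and $L$ units of height.

Now let $\langle k_1,\ldots,k_M\rangle$ have no factor $22$. The code $2\,3^{2-k_1}\ldots2\,3^{2-k_M}$ has no factor $22$ either. It has the same $\kappa$ and contains $M+\kappa$ threes. Operation $A$ turns a patch with the latter code into a patch with the former, adding $M$ hexagons. Starting from the sorted code, we repeat this replacement as long as $M\leqslant7$. This costs at most $6$ layers and $2+3+\cdots+7=27$ faces. We arrive at a code $S'$ without $22$ which has $M$ threes, where $8\leqslant M\leqslant n+7$. Next we observe:
\begin{enumerate}
\item[(2)] there is a patch of height $1$, made of at most $M$ hexagons, whose code has $M$ twos and no factor $33$.
\end{enumerate}
For $M=2q+4$, take a straight row of $q$ hexagons. For $M=2q+5$, take the trapezoid formed by two rows of $q$ and $q-1$ hexagons.

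Operation $A$ turns the patch from (2) into a patch with code $(23)^M$. A second operation $A$ gives the code $S'$. Altogether we use at most $n^2/2+27+3(n+7)\leqslant7n^2$ faces, and the height is at most $L+6+3\leqslant n+9$. \qed
\end{proof}

Let $\mathcal F$ be a subset of the first layer of $P$. Two faces which share a vertex share an edge at that vertex, and each face of $\mathcal F$ is adjacent to the outer face. Hence the closed inner faces outside $\mathcal F$ form disjoint discs, which are patches. We denote this possibly empty family by $P-\mathcal F$. Its \emph{perimeter} is the total length of its outer cycles.

If $P$ has code $\langle k_1,\ldots,k_L\rangle$, then $L\geqslant 2$, because $P$ has no bridge. The vertices of degree $3$ divide the outer cycle into $L$ \emph{segments}. The $i$-th segment has $k_i+1$ edges and lies on one inner face, denoted by $f_i$.

\begin{lemma}\label{l23}
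If the code of a fullerene patch $P$ has length $n$ and is not reduced, then $P-\mathcal F$ has perimeter less than $n$ for some subset $\mathcal F$ of the first layer.
\end{lemma}

\begin{proof}
If the code has no threes, then $P$ has one face, and we remove it. Otherwise $\theta_b\leqslant\theta_a-2$ for some $a<b$. We show, by induction on $b-a$, that $\mathcal F$ can be chosen within $\{f_{a+1},\ldots,f_b\}$. Removing a face $f$ with $t$ edges on the outer cycle changes the perimeter by $|f|-2t$.

If $b=a+1$, then $k_b\geqslant3$, and we remove $f_b$. Let $b\geqslant a+2$. By induction we may assume that no shorter subinterval has the same property. Then $k_{a+1},\ldots,k_b$ is the sequence $2,1,\ldots,1,2$, and in particular $b\leqslant a+1+L$. If $f_{a+1}$ is a pentagon, or has a fourth edge on the outer cycle, it suffices to remove it.

In the remaining case $f_{a+1}$ is a hexagon meeting the outer cycle in its segment only. Removing it leaves one patch, whose code arises by the exchange at $a+1$. For $i\not\equiv a+1\pmod L$, the $i$-th segment still lies on $f_i$. Put $b'=b-1$ if $b=a+1+L$, and $b'=b$ otherwise. The new sequence satisfies $\theta'_{a+1}=\theta_a$ and $\theta'_{b'}\leqslant\theta_b$, where $a+1<b'\leqslant a+L$. We apply induction to the pair $a+1,b'$. \qed
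\end{proof}

\begin{lemma}\label{l24}
Let $P$ be a fullerene patch with a reduced code $S$ of length $n$, where $\kappa(S)=0$, and let $\mathcal F$ be its whole first layer. Then either $P-\mathcal F$ has perimeter less than $n$, or it is a single patch with code $S$.
\end{lemma}

\begin{proof}
Here $n=2L$. Call an edge \emph{free} if it has no end on the outer cycle. Every edge counted in the perimeter of $P-\mathcal F$ is a free edge of a face in $\mathcal F$.

Consider a face containing the $i$-th segment and no other. The two edges of this face next to the segment are distinct, since $k_i+2<5$. So it has at most $3-k_i$ free edges. A face containing several segments has at most one free edge, because a gap between segments which contains a free edge has at least three edges. The sum of $3-k_i$ over its segments is at least $2$. Therefore the perimeter is at most $\sum_i(3-k_i)=n$.

Suppose that equality holds. Then $f_1,\ldots,f_L$ are distinct hexagons, and the free edges of $f_i$ form a path of length $3-k_i$ on the boundary of $P-\mathcal F$. These paths join into one closed trail covering that boundary. Hence $P-\mathcal F$ is a single patch, and its code is
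$$S'=2\,3^{2-k_1}\ldots2\,3^{2-k_L}.$$
If all $k_i=1$, then $S'=S$. Otherwise the periodic sequence $\theta$ takes exactly two consecutive values, so the values $0$ and $2$ alternate among the $k_i$. Thus $k_1,\ldots,k_L$ splits cyclically into blocks $0,1^r,2,1^s$. Put $W=3(32)^{r+1}(23)^s$. Such a block contributes $W2$ to $S$ and $2W$ to $S'$. So $S'=S$ as cyclic sequences. \qed
\end{proof}

\begin{theorem}\label{t21}
If a code $S$ of length $n$ belongs to a fullerene patch, then it belongs to one with at most $7n^2$ faces and height at most $n+9$.
\end{theorem}

\begin{proof}
We use induction on $n$. By Lemma~\ref{l22} we may assume that $S$ is not reduced or that $\kappa(S)=0$. Take a fullerene patch $P$ with code $S$ and the fewest faces. Minimality excludes the second outcome of Lemma~\ref{l24}. Hence Lemma~\ref{l23} or Lemma~\ref{l24} gives a subset $\mathcal F$ of the first layer such that $P-\mathcal F$ has perimeter at most $n-1$.

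Replace each patch of $P-\mathcal F$ by the patch with the same code supplied by induction. By Lemma~\ref{l21} we obtain a fullerene patch with code $S$. It has at most $n+7(n-1)^2\leqslant7n^2$ faces. Every face in the first layer of an inserted patch is adjacent to the outer face or to a face of $\mathcal F$. So the height is at most $1+(n-1)+9$. \qed
\end{proof}

\begin{remark}
The order $n^2$ cannot be lowered. For a patch of hexagons the code determines the area, as one sees by mapping the patch to the hexagonal tiling. Large round regions of that tiling have area proportional to $n^2$.
\end{remark}

\section{Recognizing the codes of patches}

Let $\omega=e^{\pi \mathrm i/3}$. The lattice $\Lambda=\mathbb Z[\omega]$ divides the complex plane into unit equilateral triangles. We take the area of such a triangle as the unit of area. The points of $Z=\omega+(1+\omega)\Lambda$ are called \emph{centres}. Every lattice triangle has exactly one centre as a vertex. The lattice edges which avoid $Z$ form a hexagonal tiling $\mathcal H$, and the neighbours of $0$ in $\mathcal H$ are $1,\omega^2,\omega^4$. Let $\Gamma$ be the group of orientation-preserving symmetries of $\mathcal H$. It contains the rotation by $\pi/3$ about each centre. It acts simply transitively on the directed edges of $\mathcal H$, and on the lattice triangles.

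\begin{definition}\label{d31}
A \emph{flat polygon} is an oriented closed disc, glued from finitely many Euclidean triangles, with finitely many marked boundary points called \emph{corners}. We require angle $2\pi$ at every interior point and angle $\pi$ at every unmarked boundary point. The arcs between consecutive corners are its \emph{sides}.
\end{definition}

Being simply connected, a flat polygon has an orientation-preserving local isometry to the plane, called its \emph{development}. This map need not be injective.

\begin{definition}\label{d32}
Let $S=d_1\ldots d_n$ be a code, and put $\alpha_i=2\pi(d_i-1)/3$. A \emph{spoke} is a triple $\sigma=(i,z,s)$ with $1\leqslant i\leqslant n$, $z\in Z$, $0<\arg z<\alpha_i$ and $s\in\{3,4,5\}$. Its \emph{length} is $|z|$ and its \emph{size} is $s$.

We use the \emph{symbols} $e_0,\ldots,e_{n-1}$, with $e_n=e_0$, and two symbols $\sigma^+,\sigma^-$ for every spoke $\sigma$. Their \emph{standard segments} are the directed segments $[0,1]$ for $e_i$, $[0,z]$ for $\sigma^+$, and $[z,0]$ for $\sigma^-$. The following ordered pairs are \emph{allowed}, with the angles shown. Here $\sigma=(i,z,s)$ and $\tau=(i,z',s')$, where $\arg z'<\arg z$.
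$$
\begin{array}{c|ccccc}
\text{pair}&(e_{i-1},e_i)&(e_{i-1},\sigma^+)&(\sigma^+,\sigma^-)&(\sigma^-,\tau^+)&(\sigma^-,e_i)\\ \hline
\text{angle}&\alpha_i&\alpha_i-\arg z&s\pi/3&\arg z-\arg z'&\arg z
\end{array}
$$
A \emph{chain} is a sequence of consecutive segments labelled by symbols, such that each segment is as long as its standard segment, and any two successive ones form an allowed pair with the prescribed angle on their left.

A \emph{cut polygon} of $S$ is a flat polygon whose sides, in counterclockwise order and with their interior angles, form a cyclic chain containing $e_0$ exactly once.
\end{definition}

\begin{lemma}\label{l31}
If a chain in the plane begins with a standard segment, then each of its segments is the image of its standard segment under an element of $\Gamma$.
\end{lemma}

\begin{proof}
For every allowed pair $(t,t')$ there is $g\in\Gamma$ such that the standard segment of $t$, followed by the image under $g$ of that of $t'$, is a chain. For $t=e_{i-1}$, let $g$ map the edge $[e^{\mathrm i\alpha_i},0]$ of $\mathcal H$ to $[0,1]$. For $t=\sigma^+$, let $g$ be a rotation about $z$ by a suitable multiple of $\pi/3$. For $t=\sigma^-$, let $g$ be the identity. We compose these maps along the chain. \qed
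\end{proof}

\begin{lemma}\label{l32}
Let $P$ be a patch with code $S$ and with $p_s$ faces of size $s$, for $3\leqslant s\leqslant6$. Then $S$ has a cut polygon of area $\sum_s sp_s$ with $p_s$ spokes of size $s$, for $s=3,4,5$, all of length at most $2h(P)$.
\end{lemma}

\begin{proof}
Replace each inner face of size $s$ by $s$ unit equilateral triangles around a new point, its centre. We obtain a disc $\Sigma$ of area $\sum_s sp_s$. Let $V=\{v_1,\ldots,v_n\}$ be the vertex set of the outer cycle. The angle of $\Sigma$ at $v_i$ is $\alpha_i$. The centres of faces of size $s<6$ have angle $s\pi/3$, and we call them \emph{cone points}. All other interior points have angle $2\pi$.

For each cone point $c$ choose a shortest path $\gamma_c$ in $\Sigma$ from $c$ to the set $V$. Centres of adjacent faces are at distance at most $\sqrt3$, so $\gamma_c$ has length at most $2h(P)$. We claim:
\begin{enumerate}
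\item[(1)] $\gamma_c$ is straight, and its interior avoids the cone points and the boundary;
\item[(2)] for $c\ne d$, the paths $\gamma_c$ and $\gamma_d$ do not meet outside $V$.
\end{enumerate}
A path through a cone point makes an angle less than $\pi$ on one side, so it can be shortened. If $\gamma_c$ met the interior of a boundary edge, it would follow that edge in both directions and contain two points of $V$. This proves (1).

Suppose that $x\notin V$ lies on both paths. By (1), $x$ is neither $c$ nor $d$. The parts of the two paths from $x$ to $V$ have equal length. So following $\gamma_c$ to $x$ and then $\gamma_d$ gives a shortest path, which must be straight at $x$. Thus $\gamma_c$ and $\gamma_d$ have the same direction at $x$. Tracing them backwards, we find $c$ in the interior of $\gamma_d$ or $d$ in the interior of $\gamma_c$, contrary to (1). This proves (2).

Let $\gamma_c$ end at $v_i$. Lay the triangles at $v_i$ in the plane with $v_i=0$ and $v_{i+1}=1$, and continue laying out triangles along $\gamma_c$. They become lattice triangles, with centres of faces in $Z$. Hence $\gamma_c$ becomes a segment $[0,z]$ with $z\in Z$ and $0<\arg z<\alpha_i$. It defines the spoke $(i,z,s)$, where $s$ is the size of the face containing $c$.

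By (1) and (2), cutting $\Sigma$ along all the paths $\gamma_c$ gives a flat polygon. Its boundary reaches $v_i$, runs out and back along each cut at $v_i$ in order of decreasing argument, and proceeds to $v_{i+1}$. Its angles are those of Definition~\ref{d32}. \qed
\end{proof}

\begin{lemma}\label{l33}
Suppose that $S$ has a cut polygon of area $\sum_{s=3}^6sp_s$ with $p_s$ spokes of size $s$, for $s=3,4,5$. Then $S$ is the code of a patch with $p_s$ faces of size $s$, for $3\leqslant s\leqslant6$.
\end{lemma}

\begin{proof}
Glue the sides $\sigma^+$ and $\sigma^-$ of every spoke. We obtain a disc $\Sigma$ bounded by $n$ unit segments meeting at angles $\alpha_i$. Each spoke of size $s$ gives an interior point of angle $s\pi/3$, and all other interior points have angle $2\pi$.

Develop the cut polygon so that $e_0$ becomes $[0,1]$, and pull back the lattice lines, the centres and $\mathcal H$. By Lemma~\ref{l31}, two glued sides are related by an element of $\Gamma$. So the pulled-back structure is well defined on $\Sigma$. By the same lemma, the boundary consists of edges of the pulled-back $\mathcal H$, and the points of angle less than $2\pi$ in the interior are centres.

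Since $\Gamma$ is simply transitive on lattice triangles, each region of $\Sigma$ cut out by the lattice lines has a well-defined local isometry to one fixed open lattice triangle. The region contains no boundary or singular point, and $\Sigma$ is compact. So this map is a covering, and hence a bijection. Thus $\Sigma$ is tiled by unit triangles, each having one centre as a vertex.

The triangles around each centre form a face of the pulled-back graph. This face has size $s$ at the tip of a spoke of size $s$, and size $6$ otherwise. Interior vertices of the graph have degree $3$, and the $i$-th boundary vertex has degree $d_i$. By Lemma~\ref{l21} the graph is a patch. Comparing areas, we see that it has $p_6$ hexagons. \qed
\end{proof}

The next proof relies on Theorem~\ref{t41}, which we postpone to Section~4.

\begin{theorem}\label{t31}
Let $S$ be a code of length $n$, and let $p_3,\ldots,p_6$ be non-negative integers with sum $F$. In time polynomial in $n+F$ one can construct a patch with code $S$ and $p_s$ faces of each size $s$, or decide that none exists.
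\end{theorem}

\begin{proof}
A patch with $F$ faces has height at most $F$. By Lemmas~\ref{l32} and~\ref{l33}, the patch exists if and only if $S$ has a cut polygon of area $\sum_s sp_s$ with $p_s$ spokes of each size $s\leqslant5$, all of length at most $2F$. Theorem~\ref{t41} decides this.

It also returns a triangulation of the polygon, whose triangles develop with vertices in $\Lambda$ and have polynomially bounded sides. We draw $\mathcal H$ in each triangle and glue as in Lemma~\ref{l33}. This produces the patch in polynomial time. \qed
\end{proof}

\begin{theorem}\label{t32}
Given a code $S$ of length $n$, one can decide in time polynomial in $n$ whether $S$ is the code of a fullerene patch, and if so, construct such a patch with the fewest faces.
\end{theorem}

\begin{proof}
If $6+\kappa(S)<0$, there is no such patch. Otherwise apply Theorem~\ref{t31} with $p_3=p_4=0$, $p_5=6+\kappa(S)$ and $p_6=0,1,\ldots,7n^2$, stopping at the first success. If all attempts fail, then no patch exists, by Theorem~\ref{t21}. \qed
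\end{proof}

By a \emph{fullerene} we mean a simple $2$-connected cubic plane graph all of whose faces are pentagons and hexagons.

\begin{corollary}
One can decide in polynomial time whether a fullerene patch can be completed to a fullerene by filling its outer face. If this is possible and the outer cycle has length $n$, then $7n^2$ new faces suffice.
\end{corollary}

\begin{proof}
The fillings are the fullerene patches whose code arises from the given one by reversal and by interchanging twos and threes. Apply Theorems~\ref{t21} and~\ref{t32}. \qed
\end{proof}

\section{Cut polygons with short spokes}

It remains to find a cut polygon when its area and the lengths of its spokes are bounded. We build it one triangle at a time. A \emph{diagonal} of a flat polygon is a straight segment between two corners whose interior avoids the boundary.

\begin{lemma}\label{l41}
Every flat polygon can be divided by diagonals into non-degenerate Euclidean triangles.
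\end{lemma}

\begin{proof}
By the Gauss--Bonnet formula, at least three corners have angle less than $\pi$. Let $q$ be one of them, and let $p,r$ be the neighbouring corners. Let $\Delta$ be the Euclidean triangle with the same sides $qp$, $qr$ and the same angle at $q$. Let $\Delta_t$ be its image under the homothety with centre $q$ and ratio $t$. For small $t$ it lies in the polygon along these two sides, with its open base in the interior. Increase $t$ as far as possible subject to this and to $t\leqslant1$. The limiting triangle is still embedded, since the development is injective on it.

If its open base avoids the boundary, then $t=1$ and $pr$ is a diagonal. If the open base contains a corner $c$, then $qc$ is a diagonal. Otherwise it meets a side and contains no corner. A side cannot enter the interior of $\Delta_t$, so it contains the whole base, and the polygon is $\Delta$.

A diagonal splits the polygon into two flat polygons with fewer corners, so the lemma follows by induction. \qed
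\end{proof}

\begin{definition}\label{d41}
A \emph{piece} is a flat polygon with one unlabelled side, its \emph{base}, whose other sides form a chain in counterclockwise order, with their interior angles. We require that $e_0$ occurs in the chain only as the first symbol, if at all, and that the two \emph{end angles}, at the ends of the base, are less than $2\pi$. A chain of one segment is also regarded as a piece, called \emph{trivial}. It is its own base, and its area and end angles are $0$.

Let $X,Y$ be pieces. Suppose that the last symbol of $X$ and the first symbol of $Y$ form an allowed pair with angle $\gamma$. Subtract from $\gamma$ the final end angle of $X$ and the initial end angle of $Y$, and suppose that the remainder $\delta$ lies in $(0,\pi)$. Glue $X$ and $Y$ to the triangle in which two sides are their bases and enclose the angle $\delta$. If the result, with the third side as its base, is a piece, we call it the \emph{sum} of $X$ and $Y$.
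\end{definition}

\begin{lemma}\label{l42}
Every non-trivial piece is a sum of two pieces with shorter chains.
\end{lemma}

\begin{proof}
Triangulate the piece by Lemma~\ref{l41}, and take the triangle containing the base. Each of its other sides is either a side of the chain or a diagonal cutting off a flat polygon. In the second case the end angles of that polygon are parts of angles less than $2\pi$. So both parts are pieces, and the given piece is their sum. \qed
\end{proof}

\begin{definition}\label{d42}
Develop a piece so that its chain begins with a standard segment. Let $t,t'$ be its first and last symbols, and let $u$ be the vector from the start of the chain to its end. By Lemma~\ref{l31}, $u\in\Lambda$, and the vector of the last segment is $\omega^j$ times the vector of its standard segment, for some $j\in\{0,\ldots,5\}$.

The \emph{signature} of the piece consists of $t,t',u,j$, its area, and the numbers $q_3,q_4,q_5$, where $q_s$ counts the symbols $\sigma^+$ of size $s$ in the chain.
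\end{definition}

The area of a piece is an integer, by Lemma~\ref{l41}, since every triangle with vertices in $\Lambda$ has integer area in our unit.

\begin{lemma}\label{l43}
The signatures of two pieces determine whether their sum exists, and they determine its signature. Both can be computed exactly in polynomial time.
\end{lemma}

\begin{proof}
The base of a piece has length $|u|$. The data $t,t',u,j$ give its end angles modulo $2\pi$. They give them exactly, because these angles lie in $[0,2\pi)$. Hence the two signatures determine $\delta$, the added triangle, and the end angles of the result. These, together with the symbols at the junction, decide whether the sum exists. The numbers $q_s$ add, and so do the areas of the three parts. The new values of $u$ and $j$ are obtained by placing the second chain after the first, as in Lemma~\ref{l31}.

Every angle involved is the argument of an explicitly known non-zero element of $\mathbb Z[\omega]$. Such angles are added by multiplying these elements, and compared by integer sign tests. The same tests detect when a sum reaches $2\pi$. \qed
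\end{proof}

\begin{theorem}\label{t41}
Let $S$ be a code of length $n$, let $R,a,p_3,p_4,p_5$ be non-negative integers, and put $p=p_3+p_4+p_5$. In time polynomial in $n+R+a+p$ one can decide whether $S$ has a cut polygon of area $a$ with $p_s$ spokes of each size $s$, all of length at most $R$. If so, one can find such a polygon together with a triangulation by diagonals.
\end{theorem}

\begin{proof}
Call a piece \emph{admissible} if its spokes have length at most $R$, its area is at most $a$, and $q_s\leqslant p_s$ for every $s$. There are $N=O(n(R+1)^2)$ symbols available. The chain of an admissible piece contains each $e_i$ at most once and at most $2p+1$ other symbols. Hence $|u|\leqslant U=n+(2p+1)R$. The number of signatures of admissible pieces is therefore
$$O\bigl(N^2U^2(a+1)(p+1)^3\bigr).$$

Start with the signatures of the admissible trivial pieces. For every ordered pair of signatures already found, test by Lemma~\ref{l43} whether the sum exists and is admissible. If so, and its signature is new, record it together with the pair which produced it. Continue until all pairs have been tested. This takes polynomial time.

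Every recorded signature belongs to an admissible piece, which can be recovered from the recorded pairs. Its triangulation has fewer triangles than its chain has segments, so the recovery also takes polynomial time. Conversely, both summands of an admissible piece are admissible. By Lemmas~\ref{l42} and~\ref{l43} and induction on the length of the chain, every signature of an admissible piece is recorded.

Finally, take a cut polygon as in the statement and regard the side preceding $e_0$ as a base. That side has a symbol $t^*$ equal to $e_{n-1}$ or to some $\sigma^-$. We obtain an admissible piece such that:
\begin{enumerate}
\item[(1)] its first symbol is $e_0$, its area is $a$, and $q_s=p_s$ for every $s$;
\item[(2)] its base is as long as the standard segment of $t^*$;
\item[(3)] the pairs $(t',t^*)$ and $(t^*,e_0)$ are allowed, where $t'$ is its last symbol, and their angles equal its final and initial end angles, respectively.
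\end{enumerate}
Conversely, if an admissible piece satisfies (1)--(3) for an available symbol $t^*$, then labelling its base by $t^*$ gives the required cut polygon. Conditions (1)--(3) depend only on the signature, so we test them for every recorded signature and every $t^*$. \qed
\end{proof}

\begin{thebibliography}{99}
\bibitem{AO} B. Aronov, J. O'Rourke, Nonoverlap of the star unfolding, Discrete Comput. Geom. 8 (1992) 219--250.
\bibitem{BB1} P. Bonsma, F. Breuer, Counting hexagonal patches and independent sets in circle graphs, arXiv:0808.3881.
\bibitem{BB2} P. Bonsma, F. Breuer, Finding fullerene patches in polynomial time, arXiv:0907.2627.
\bibitem{BBG} J. Bornh\"oft, G. Brinkmann, J. Greinus, Pentagon--hexagon-patches with short boundaries, European J. Combin. 24 (2003) 517--529.
\bibitem{BD} G. Brinkmann, A.W.M. Dress, PentHex puzzles: a reliable and efficient top-down approach to fullerene-structure enumeration, Adv. in Appl. Math. 21 (1998) 473--480.
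\bibitem{DFG} M. Deza, P.W. Fowler, V. Grishukhin, Allowed boundary sequences for fused polycyclic patches and related algorithmic problems, J. Chem. Inf. Comput. Sci. 41 (2001) 300--308.
\bibitem{D} R. Diestel, Graph Theory, 5th ed., Springer, 2017.
\bibitem{F} J. Florek, Hamiltonian cycles in some family of cubic $3$-connected plane graphs, arXiv:1608.03105.
\bibitem{GHZ} X. Guo, P. Hansen, M. Zheng, Boundary uniqueness of fusenes, Discrete Appl. Math. 118 (2002) 209--222.
\bibitem{SW} P.W. Shor, C.J. Van Wyk, Detecting and decomposing self-overlapping curves, Comput. Geom. 2 (1992) 31--50.
\bibitem{T} W.P. Thurston, Shapes of polyhedra and triangulations of the sphere, Geom. Topol. Monogr. 1 (1998) 511--549.
\end{thebibliography}
\end{document}
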